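\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Psym}{\mathcal{P}_{\rm sym}}
\newcommand{\Pred}{\mathcal{P}_{\rm red}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Id}{{\rm Id}}
\newcommand{\rmC}{{\rm C}}
\newcommand{\rmF}{{\rm F}}
\newcommand{\rmK}{{\rm K}}
\newcommand{\rmL}{{\rm L}}
\newcommand{\rmT}{{\rm T}}
\newcommand{\rmZ}{{\rm Z}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\begin{center}
\begin{Large}
A short derivation of Friesecke's Kantorovich polytopes\\
for three marginals and three sites,\\
and of his counterexample to the Monge ansatz\\
\end{Large}
\vspace{0.25in}
Claude. Autonomous unpublished manuscript
\end{center}

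\noindent
{\bf Abstract.} Friesecke \cite{Fr19} showed that the polytope of symmetric
Kantorovich plans with three uniform marginals on three sites has 22 extreme
points, 7 of them Monge, and that the polytope of their two-point marginals has
8 extreme points, 5 of them Monge. We give short, mutually independent proofs of
both theorems which avoid searching through possible supports. The 8 points come
from one inequality between occupation numbers, $(n_1-1)(n_1-2n_2)\ge 0$. The 22
points come from the observation that, with four exceptions, an extreme plan is
encoded by a map from the set of sites to itself. The Frenkel-Kontorova
counterexample to the Monge ansatz is verified directly.

\section{Introduction}

Why does the Monge ansatz break down for three particles on three sites?
Friesecke \cite{Fr19} answered this question by finding all extreme points of
two polytopes of transport plans. His results are Theorems \ref{T:1} and
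\ref{T:2} below, and the purpose of this note is to prove them more simply.

The proof in \cite{Fr19} searches, in six cases, through the sets of at most
three columns of a $3\times 10$ constraint matrix. It then computes the
two-point marginals of the 22 resulting plans, reads off the extremality of
eight of them from a figure, and decomposes the other fourteen. Monge states are
identified by running through 15 triples of permutations, a step which can be
replaced by an integrality criterion of Friesecke and V\"ogler \cite{FV18}.
V\"ogler \cite{Vo19} recovered the polytopes, along with larger ones, by
computer. We know of no other derivation.

\medskip\noindent
{\bf Kantorovich plans and Monge states.}
Let $X=\{1,2,3\}$ be the set of sites. A {\it Kantorovich plan}, or plan for
short, is a probability measure on $X^3$ whose three one-point marginals are
uniform. Write $\delta_{ijk}$ for the Dirac measure at $(i,j,k)$. A {\it Monge
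state} is a plan
\begin{equation}\label{Monge}
  \gamma=\tfrac13\sum_{\nu=1}^3\delta_{\tau_1(\nu)\,\tau_2(\nu)\,\tau_3(\nu)},
  \qquad \tau_1,\tau_2,\tau_3 \mbox{ permutations of }X.
\end{equation}
Let $S\gamma$ be the average of $\gamma$ over the six permutations of the
coordinates. We call $\gamma$ {\it symmetric} if $S\gamma=\gamma$. A {\it
symmetrized Monge state} is a measure $S\gamma$ with $\gamma$ as in
\eqref{Monge}.

\medskip\noindent
{\bf The counterexample.} The following problem motivates the study of these
sets.

\begin{example}[Frenkel-Kontorova molecules \cite{Fr19}]\label{E}
Let $v(r)=(r-\frac34)^2$. Among all plans, symmetric or not, the cost
\[
  \int_{X^3}\bigl(v(|x_1-x_2|)+v(|x_1-x_3|)+v(|x_2-x_3|)\bigr)\,d\gamma(x)
\]
has the unique minimizer $\frac12S(\delta_{112}+\delta_{233})$. This plan is
neither a Monge state nor a symmetrized Monge state.
\end{example}

\noindent
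{\bf Origin of the tools.}
Occupation numbers, and the formula for two-point marginals in terms of them,
are taken from \cite{FMPCK13,FV18}. We recognize non-Monge plans by the trivial
half of the integrality criterion in \cite{FV18,Vo19}. Testing pair correlations
against nonnegative quadratic polynomials is standard for point processes
\cite{KLS11}. Selecting one column of the constraint matrix for each row is
familiar from Leontief substitution systems \cite{Ve68}. Our proof of Example
\ref{E} is a rigorous version of the packing heuristic in the introduction of
\cite{Fr19}. What we add is the inequality \eqref{q} with the decomposition
\eqref{decomp}, and the dichotomy in the proof of Theorem \ref{T:2}. The proofs
of the two theorems and the example rely on no cited result.

\section{Convex geometry of Kantorovich plans via occupation numbers}

The {\it symmetric Kantorovich polytope} $\Psym$ is the set of symmetric plans.
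The {\it reduced Kantorovich polytope} is $\Pred=M_2\Psym$, where $M_2\gamma$ is
the marginal of $\gamma$ on the first two coordinates. (In \cite{Fr19} these
sets are denoted $\mathcal P_{sym,\overline\lambda}(X^3)$ and
$\mathcal P_{N-rep,\overline\lambda}(X^2)$, with $N=3$.)

We call the measures $[ijk]:=S\delta_{ijk}$ {\it molecules}; the order of the
indices is irrelevant. Distinct molecules have disjoint supports, and every
symmetric measure can be written uniquely as $\gamma=\sum_m\alpha_m m$, with a
weight $\alpha_m\ge0$ for each molecule $m$. We say that $\gamma$ {\it contains}
$m$ if $\alpha_m>0$.

For $x\in X^3$, the {\it occupation number} $n_i(x)$ is the number of
coordinates of $x$ equal to $i$. Thus $n_1+n_2+n_3=3$. On the support of
$m=[ijk]$ the vector $n=(n_1,n_2,n_3)$ has the constant value
$n(m)=e_i+e_j+e_k$, where $e_1,e_2,e_3$ is the standard basis of $\R^3$. Writing
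$\mean{g}=\int g\,d\gamma$, we have for every plan
\begin{equation}\label{mean}
  \mean{n_1}=\mean{n_2}=\mean{n_3}=1.
\end{equation}
Conversely, a symmetric measure satisfying \eqref{mean} is a plan, because each
of its marginals gives mass $\frac13\mean{n_i}$ to the site $i$. In particular,
the measures in Table \ref{Tab} are plans.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Name & Plan & Number & Symmetrized Monge?\\
\hline\hline
$\Id$ & $\frac13([111]+[222]+[333])$ & 1 & Yes\\
$\rmT_{ij}$ & $\frac13([iij]+[jji]+[kkk])$ & 3 & Yes\\
$\rmF_i$ & $\frac12([ijj]+[ikk])$ & 3 & No\\
$\rmC$ & $[123]$ & 1 & Yes\\
\hline\hline
$\rmK_{ijk}$ & $\frac12[iij]+\frac16[jjj]+\frac13[kkk]$ & 6 & No\\
$\rmL_{ijk}$ & $\frac12[iij]+\frac14[jjk]+\frac14[kkk]$ & 6 & No\\
$\rmZ_{ijk}$ & $\frac13([iij]+[jjk]+[kki])$ & 2 & Yes\\
\hline
\end{tabular}
\caption{The 22 plans; $(i,j,k)$ runs over the orderings of $1,2,3$. In
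\cite{Fr19}, the plans $\rmF_1,\rmF_2,\rmF_3$ are called F122, F112, F113, the
families $\rmK$ and $\rmL$ both carry the letter K, and the two plans $\rmZ$ are
called ``Id,C'' and ``Id,C$'$''.}
\label{Tab}
\end{table}

The last column of the table can be settled at once. By \eqref{Monge}, the
weights of a symmetrized Monge state are integer multiples of $\frac13$. This
rules out $\rmF$, $\rmK$ and $\rmL$, which have a weight $\frac12$. The plans
$\Id$, $\rmT$, $\rmZ$ are the symmetrizations of the Monge states
$\frac13\sum_i\delta_{i\,i\,f(i)}$ for the six permutations $f$, and $\rmC$ is
that of $\frac13(\delta_{123}+\delta_{231}+\delta_{312})$.

\begin{theorem}[\cite{Fr19}]\label{T:1}
The polytope $\Pred$ has exactly 8 extreme points, namely the two-point
marginals of
\[
  \Id,\ \rmT_{12},\ \rmT_{13},\ \rmT_{23},\ \rmC,\ \rmF_1,\ \rmF_2,\ \rmF_3.
\]
Each of these plans is the only element of $\Psym$ with its two-point marginal.
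Exactly the first five are symmetrized Monge states.
\end{theorem}

We make two remarks before turning to the proofs.

\medskip\noindent
1) Put $\mu_{ij}=3\,(M_2\gamma)(\{(i,j)\})$ for $\gamma\in\Psym$. This matrix is
symmetric with row sums 1, so $\mu=(\mu_{12},\mu_{13},\mu_{23})$ is a system of
affine coordinates on $\Pred$. Step 1 of the proof below also shows that $\Pred$
is exactly the set defined by
\begin{equation}\label{ineq}
  \mu_{ij}\ge0,\qquad 3\mu_{ij}+\mu_{ik}\le2\qquad(i,j,k\mbox{ distinct}).
\end{equation}

\noindent
2) As noted in \cite{Fr19}, the non-Monge extreme points disappear if a marginal
or a site is removed. For two marginals this follows from Birkhoff's theorem
\cite{Bi46} that bistochastic matrices are convex combinations of permutation
matrices. For three marginals on two sites, the reduced polytope is parametrized
by $\mean{n_1n_2}\in[0,2]$, and the endpoints are attained by the symmetrized
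Monge states $\frac12([111]+[222])$ and $\frac12([112]+[221])$.

\medskip\noindent
{\bf Proof of Example \ref{E}.}
The claimed minimizer is $\rmF_2$. Up to order, the three distances are
$(0,0,0)$, $(0,1,1)$, $(0,2,2)$ or $(1,1,2)$. Since $v(1)<v(0)<v(2)$, the second
possibility is strictly the cheapest. It occurs exactly at the orderings of
$112$, $122$, $223$ and $233$. The plan $\rmF_2$ is supported on these points.
Hence it is a minimizer, and every minimizer $\gamma$ is supported on them too.

All these points have $n_2\ge1$. As $\mean{n_2}=1$, the plan $\gamma$ can charge
only the orderings of $112$ and $233$. The three orderings of $112$ then have
total mass $\frac12$, because $\mean{n_1}=1$. For each $s\in\{1,2,3\}$, the two
with $x_s=1$ have total mass $\frac13$ by the marginal condition, so the one
with $x_s=2$ has mass $\frac16$. The same argument applies to $233$, and so
$\gamma=\rmF_2$. We have seen that $\rmF_2$ is not a symmetrized Monge state.
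Since $S\rmF_2=\rmF_2$, it cannot be a Monge state. \qed

\medskip
For the larger polytope the result is as follows.

\begin{theorem}[\cite{Fr19}]\label{T:2}
The extreme points of $\Psym$ are exactly the 22 plans in Table \ref{Tab}. Seven
of them are symmetrized Monge states, and the other fifteen are not.
\end{theorem}

The assertions about Monge states in both theorems were verified above, so only
the convex geometry remains.

\medskip\noindent
{\bf Proof of Theorem \ref{T:1}.}
Let $\gamma\in\Psym$. For $i\ne j$, the product $n_in_j$ counts how many of the
six ordered pairs of distinct coordinates take the value $(i,j)$. Hence
$\mean{n_in_j}=2\mu_{ij}$. From $n_1+n_2+n_3=3$ and \eqref{mean} we then get
$\mean{n_i^2}=3-2\mu_{ij}-2\mu_{ik}$ for distinct $i,j,k$. So the mean of any
quadratic polynomial in $n$ is an affine function on $\Pred$.

The key inequality is
\begin{equation}\label{q}
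  q:=(n_1-1)(n_1-2n_2)\ge0\quad\mbox{on }X^3.
\end{equation}
Indeed, $q=2n_2$ if $n_1=0$, and $q=0$ if $n_1=1$. If $n_1\ge2$, then $n_2\le1$
and both factors are nonnegative.

Relabelling the sites permutes our eight plans, and permutes the coordinates of
$\mu$ in all six ways. Up to relabelling there are four plans $\gamma_0$. We list
their coordinates, together with a polynomial $g\ge0$ to be used in Step 2.
\[
\begin{array}{l|l|l|l}
\gamma_0 & \mu & g & \mbox{molecules on which }g=0\\ \hline
\Id & (0,0,0) & n_1n_2+n_1n_3+n_2n_3 & [111],\ [222],\ [333]\\
\rmT_{12} & (\frac23,0,0) & q+n_1n_3 & [112],\ [122],\ [333]\\
\rmF_1 & (\frac12,\frac12,0) & (n_1-1)^2+n_2n_3 & [122],\ [133]\\
\rmC & (\frac12,\frac12,\frac12) & (n_1-1)^2+(n_2-1)^2 & [123]
\end{array}
\]
(For the second row, note that $q=2n_2$ when $n_1=0$, and $q=3(n_1-1)(n_1-2)$
when $n_3=0$.)

\smallskip\noindent
{\bf Step 1: $\Pred$ is the convex hull of the eight points.}
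After relabelling we may assume $\mu_{12}\ge\mu_{13}\ge\mu_{23}\ge0$. Taking the
mean of \eqref{q} gives
\[
  0\le\mean{q}=(3-2\mu_{12}-2\mu_{13})-4\mu_{12}-1+2=2\,(2-3\mu_{12}-\mu_{13}).
\]
Therefore the coefficients in
\begin{equation}\label{decomp}
  \tfrac12(2-3\mu_{12}-\mu_{13})\,\Id+\tfrac32(\mu_{12}-\mu_{13})\,\rmT_{12}
  +2(\mu_{13}-\mu_{23})\,\rmF_1+2\mu_{23}\,\rmC
\end{equation}
are nonnegative. They sum to 1, and by the second column above this convex
combination has coordinates $\mu$. So its two-point marginal is $M_2\gamma$.

\smallskip\noindent
{\bf Step 2: each of the eight points is extreme and has a unique preimage.}
Fix a row. If $\gamma\in\Psym$ has $\mean g=0$, it contains only the molecules
in the last column. The equations \eqref{mean} force these to have equal
weights, so $\gamma=\gamma_0$. Thus $\mean g$ is a nonnegative affine function of
$M_2\gamma$ which vanishes if and only if $\gamma=\gamma_0$. It follows that
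$M_2\gamma_0$ is extreme and that $\gamma_0$ is its only preimage in $\Psym$.
In particular the eight points are distinct. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T:2}.}
By \eqref{mean}, $\Psym$ is described by $\alpha\ge0$ and
$\sum_m\alpha_m\,n(m)=(1,1,1)$. We use the usual criterion from linear
programming: {\it $\gamma\in\Psym$ is extreme if and only if the vectors $n(m)$
of the molecules it contains are linearly independent.} Indeed, $\gamma$ fails to
be extreme exactly when both $\alpha+\beta$ and $\alpha-\beta$ satisfy the
constraints for some $\beta\ne0$. Up to scaling, such $\beta$ are exactly the
nontrivial linear relations between those vectors.

We distinguish two cases, according to whether every site is multiply occupied
by some molecule of $\gamma$.

\smallskip\noindent
{\bf Case 1: for some site $i$, all molecules of $\gamma$ have $n_i\le1$.}
Since $\mean{n_i}=1$, they all have $n_i=1$. So they are among $[ijk]$, $[ijj]$,
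$[ikk]$, where $j,k$ are the other sites. The last two have equal weight, because
$\mean{n_j}=\mean{n_k}$. Hence $\gamma$ lies on the segment from $\rmC$ to
$\rmF_i$. Only the endpoints can be extreme, and by the criterion they are. This
case gives the four points $\rmC,\rmF_1,\rmF_2,\rmF_3$.

\smallskip\noindent
{\bf Case 2: for every site $i$, $\gamma$ contains a molecule with $n_i\ge2$.}
Choose one and write it as $[i\,i\,f(i)]$. This defines a map $f:X\to X$. The
three vectors $2e_i+e_{f(i)}$ form a basis of $\R^3$: if
$2\sum_i t_ie_i=-\sum_i t_ie_{f(i)}$, then taking $\ell^1$-norms gives
$2\sum_i|t_i|\le\sum_i|t_i|$, so $t=0$. By the criterion, $\gamma$ is extreme if
and only if it contains no further molecule. The extreme points in this case are
therefore exactly the measures
\begin{equation}\label{map}
  \gamma=\sum_{i=1}^3 r_i\,[i\,i\,f(i)]\quad\mbox{with}\quad r_i>0,\qquad
  2r_i+\sum_{s:\,f(s)=i}r_s=1\quad(i=1,2,3).
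\end{equation}
For each $f$ the three equations have a unique real solution, by the basis
property. Adding them gives $r_1+r_2+r_3=1$.

If $f$ is a permutation, the solution is $r_1=r_2=r_3=\frac13$. This gives the
six plans $\Id$, $\rmT$, $\rmZ$.

Otherwise let $i$ be a site outside the range of $f$, so that $r_i=\frac12$. Put
$j=f(i)$ and let $k$ be the third site. We cannot have $f(k)=j$, since the left
side of the $j$th equation would then be at least $2r_j+r_i+r_k=1+r_j>1$. So
$f(k)=k$, and $f(j)$ is either $j$ or $k$. The respective solutions are
\[
  (r_i,r_j,r_k)=(\tfrac12,\tfrac16,\tfrac13)\qquad\mbox{and}\qquad
  (r_i,r_j,r_k)=(\tfrac12,\tfrac14,\tfrac14).
\]
Both are positive, and they give $\rmK_{ijk}$ and $\rmL_{ijk}$.

A plan \eqref{map} determines $f$, and in the last two families $f$ determines
the ordering $(i,j,k)$. So the plans found are distinct, and there are
$4+6+6+6=22$ of them. \qed

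\end{document}
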